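\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\ta}{\boldsymbol{\tau}}
\newcommand{\no}{\boldsymbol{\nu}}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}

\title{Quark Mixing and CP Violation from a Rotating Mass Matrix\\ to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mixing produced by a rotating rank-one mass matrix, which underlies the Chan--Tsou approach to the generation puzzle, is analysed with no small-angle expansion. For real trajectories we determine exactly which CKM matrices can be reached at a given QCD angle $\theta$. For convex trajectories bending by at most a right angle, with $|\theta|\le\pi$, the measured masses and moduli imply a sharp bound of $81^\circ$ on a CP phase measured to be $93^\circ$. This explains the persistent excess in $|V_{td}|$. A complex trajectory with four parameters, solved in closed form, removes the excess and gives the charm mass and the whole CKM matrix within 1.5 standard deviations.
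\end{abstract}

Why quarks should have such unequal masses and such a lopsided mixing matrix is a large part of the generation puzzle. Chan and Tsou~\cite{CT} traced both to one cause, a mass matrix of rank one whose orientation changes with scale. They explained the mixing pattern by transporting a Darboux triad to first order along the trajectory~\cite{BCPT}, and backed this with a numerical fit. That fit had no CP violation and gave $|V_{td}|$ some 60\% above its present value. A phase was later obtained from the QCD angle $\theta$~\cite{theta}, the corner elements were estimated to leading order~\cite{corner}, and wider fits followed, with six parameters~\cite{fit} and, in the framed standard model, with seven~\cite{FSM}. Yet the fit of~\cite{fit} still has $|V_{td}|=0.0124$ instead of $0.0086$, a defect attributed there to the simple parametrization of the trajectory. We show here that the defect is shared by a whole infinite-dimensional class of trajectories, and we give a trajectory which is free of it. Throughout, the rules of the rotation scheme for masses and states are taken as hypotheses.

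We begin with the data~\cite{PDG}.

First, the three heavy quarks have masses $m_t=172.6$, $m_b=4.183$ and $m_c=1.273$ GeV, the two species being interlaced: $m_t>m_b>m_c>m_s$.

Secondly, the CKM matrix is fixed up to rephasing by the three angles $\Delta,\theta_u,\theta_d$ and the phase $\varphi$ of Fritzsch and Xing~\cite{FX}. With $s_u=\sin\theta_u$, $c_u=\cos\theta_u$, and so on, and with $J$ the Jarlskog invariant,
\begin{equation}
\begin{gathered}
|V_{ub}|=s_u\sin\Delta,\quad |V_{cb}|=c_u\sin\Delta,\quad
|V_{td}|=s_d\sin\Delta,\quad |V_{ts}|=c_d\sin\Delta,\\
|V_{us}|=|c_us_d-e^{i\varphi}s_uc_d\cos\Delta|,\qquad
J=s_uc_us_dc_d\sin^2\!\Delta\cos\Delta\sin\varphi .
\end{gathered}
\label{FXform}
\end{equation}

Thirdly, the measured elements, listed in Table~\ref{tab}, give
\begin{equation}
\sin\Delta=0.0420,\qquad s_u=0.0889,\qquad s_d=0.204,\qquad \varphi=92.7^\circ ,
\label{data}
\end{equation}
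the error on $\varphi$ being about $1.5^\circ$. It is the nearness of $\varphi$ to a right angle that will prove hard to obtain.

Next, the rules of the scheme~\cite{review}. The mass matrix of each species $T$ is $m_T\,\al\al^\dagger$, with a common unit vector $\al(\mu)$ which depends on the scale $\mu$. The heaviest states are $\vv t=\al(m_t)$ and $\vv b=\al(m_b)$. The second generation states $\vv c\perp\vv t$ and $\vv s\perp\vv b$, and their masses, are given by ``leakage'':
\begin{equation}
\begin{aligned}
\al(m_c)&=\cos\Delta_c\,\vv t+\sin\Delta_c\,\vv c, & m_c&=m_t\sin^2\Delta_c,\\
\al(m_s)&=\cos\Delta_s\,\vv b+\sin\Delta_s\,\vv s, & m_s&=m_b\sin^2\Delta_s,
\end{aligned}
\label{leak}
\end{equation}
with a suitable choice of phases if $\al$ is complex. We ask only that the masses solve these equations, not that the solution be unique. The vectors $\vv u$ and $\vv d$ complete the two triads, and $V_{ub}=\vv u^\dagger\vv b$, and so on.

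For real $\al$, let $\ta$ be the unit tangent in the direction of decreasing $\mu$, and let $\no=\al\times\ta$. Define $\omega_U$ and $\omega_D$ by
\begin{equation}
\vv c=\cos\omega_U\,\ta_t+\sin\omega_U\,\no_t,\qquad
\vv s=\cos\omega_D\,\ta_b+\sin\omega_D\,\no_b .
\label{omega}
\end{equation}
According to~\cite{theta}, removing the $\theta$-term multiplies the $\no$ components of the state vectors by $e^{-i\theta/2}$ and leaves the masses alone. Reversing the sign of $\theta$ merely conjugates $V$. We therefore write the factor as $e^{2ih}$, with $h=|\theta|/4$, and make no claim about the sign of $\varphi$ for real trajectories.

What is the mixing matrix when nothing is expanded? It was given in~\cite{theta} as a product of matrices. The product becomes tractable if all directions are measured from the chord joining $\vv t$ to $\vv b$. Let $\vv t^\dagger\vv b=\cos\Delta$ with $0<\Delta<\pi/2$, and put
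\[
\vv e_t=\frac{\vv b-\cos\Delta\,\vv t}{\sin\Delta},\qquad
\vv e_b=\frac{\cos\Delta\,\vv b-\vv t}{\sin\Delta},\qquad
\vv n=\vv t\times\vv e_t .
\]
The tangents make angles $\beta_t$ and $\beta_b$ with this chord, defined by
\begin{equation}
\ta_t=\cos\beta_t\,\vv e_t-\sin\beta_t\,\vv n,\qquad
\ta_b=\cos\beta_b\,\vv e_b+\sin\beta_b\,\vv n .
\label{beta}
\end{equation}
Write $U_\pm=\omega_U\pm\beta_t$ and $D_\pm=\omega_D\pm\beta_b$.

\medskip\noindent
{\bf (A)} {\it For every real trajectory, $V$ has the form (\ref{FXform}) with $\varphi=\xi_1+\xi_2-\eta_1-\eta_2$, where}
\begin{equation}
\begin{aligned}
s_ue^{i\xi_1}&=\sin U_-\cos h+i\sin U_+\sin h, &
c_ue^{i\xi_2}&=\cos U_-\cos h+i\cos U_+\sin h,\\
s_de^{i\eta_1}&=\sin D_+\cos h+i\sin D_-\sin h, &
c_de^{i\eta_2}&=\cos D_+\cos h+i\cos D_-\sin h .
\end{aligned}
\label{exact}
\end{equation}

To derive this, write the states after the chiral transformation as $\vv c=x_U\vv e_t+y_U\vv n$ and $\vv s=x_D\vv e_b+y_D\vv n$. Up to phases, $\vv u=-\bar y_U\vv e_t+\bar x_U\vv n$ and $\vv d=-\bar y_D\vv e_b+\bar x_D\vv n$. Since $\vv e_t\cdot\vv e_b=\cos\Delta$ and $\vv e_t\cdot\vv b=-\vv t\cdot\vv e_b=\sin\Delta$,
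\[
V=\begin{pmatrix}
x_U\bar x_D+y_U\bar y_D\cos\Delta & x_Uy_D-y_Ux_D\cos\Delta & -y_U\sin\Delta\\
\bar y_U\bar x_D-\bar x_U\bar y_D\cos\Delta & \bar y_Uy_D+\bar x_Ux_D\cos\Delta & \bar x_U\sin\Delta\\
\bar y_D\sin\Delta & -x_D\sin\Delta & \cos\Delta
\end{pmatrix}.
\]
This is (\ref{FXform}) with $s_u=|y_U|$, $s_d=|y_D|$ and $\varphi=\arg(\bar x_Uy_U)-\arg(\bar x_Dy_D)$. From (\ref{omega}) and (\ref{beta}),
\begin{equation}
\begin{aligned}
x_U&=\cos\omega_U\cos\beta_t+e^{2ih}\sin\omega_U\sin\beta_t,\\
y_U&=-\cos\omega_U\sin\beta_t+e^{2ih}\sin\omega_U\cos\beta_t,
\end{aligned}
\label{xy}
\end{equation}
and the same holds for $x_D,y_D$ with $(\omega_U,\beta_t)$ replaced by $(\omega_D,-\beta_b)$. The four right-hand sides in (\ref{exact}) are then $e^{-ih}y_U$, $e^{ih}\bar x_U$, $e^{-ih}y_D$ and $e^{ih}\bar x_D$, which proves (A).

On a short arc of bounded curvature the $\beta$'s and $\omega$'s are of first order in the length. The corner elements are then of second order, as found in~\cite{CT,BCPT}. The estimates of~\cite{corner} omit $\beta_t$ and $\beta_b$ from these elements. The omission matters, for at constant curvature $\beta_t/\omega_U\approx\Delta/\Delta_c\approx\frac12$.

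How large must $\theta$ be? Earlier estimates and fits found it to be of order unity~\cite{theta,corner,BT}. With (A) the question can be answered for all trajectories at once.

\medskip\noindent
{\bf (B)} {\it Let masses $m_t>m_b>m_c>m_s>0$ and a mixing matrix with $\Delta,\theta_u,\theta_d\in(0,\pi/2)$ be given, and put $P=\sin2\theta_u$, $Q=\sin2\theta_d$. A smooth real trajectory producing them at the angle $\theta$ exists if and only if}
\begin{equation}
\Bigl|\sin\frac\theta2\Bigr|\ \ge\ \frac{PQ\,|\sin\varphi|}{\sqrt{P^2+Q^2+2PQ|\cos\varphi|}} .
\label{threshold}
\end{equation}

To see this, put $2\bar x_Uy_U=Pe^{i\xi}$ and $2\bar x_Dy_D=Qe^{i\eta}$, so that $\varphi=\xi-\eta$. By (\ref{xy}),
\[
\begin{pmatrix}\cos2\theta_u\\ P\cos\xi\end{pmatrix}
=\begin{pmatrix}\cos2\beta_t&\sin2\beta_t\\-\sin2\beta_t&\cos2\beta_t\end{pmatrix}
\begin{pmatrix}\cos2\omega_U\\ \sin2\omega_U\cos2h\end{pmatrix},
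\qquad P\sin\xi=\sin2\omega_U\sin2h .
\]
The second equation can be solved for $\omega_U$ exactly when $P|\sin\xi|\le|\sin2h|$. The two column vectors then have equal length, so the first equation can be solved for $\beta_t$. The $D$ quarks are treated alike. Any choice of the four angles is realized by some smooth curve, because it only prescribes four points at four distinct scales, through (\ref{leak}), and the tangents at two of them.

It remains to minimize $m=\max(P|\sin\xi|,\,Q|\sin\eta|)$ at fixed $\xi-\eta=\varphi$. One has
\[
\sin^2\varphi=\sin^2\xi+\sin^2\eta-2\sin\xi\sin\eta\cos\varphi
\le m^2\Bigl(\frac1{P^2}+\frac1{Q^2}+\frac{2|\cos\varphi|}{PQ}\Bigr).
\]
Equality holds when $P\sin(\eta+\varphi)=\pm Q\sin\eta$, with the sign opposite to that of $\cos\varphi$. This equation is linear and homogeneous in $(\cos\eta,\sin\eta)$, so it has a solution. This proves (B).

For the data (\ref{data}), the right-hand side of (\ref{threshold}) is $0.159$. No real trajectory can therefore work with $|\theta|<0.32$.

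Above this threshold some real trajectory always works. Why then did $|V_{td}|$ come out too large? The reason lies in the shape of the curves used. Call a real trajectory {\it gently convex} if it has the following three properties.
\begin{itemize}
\item[(i)] $\det(\al(\mu_1),\al(\mu_2),\al(\mu_3))\ge0$ whenever $m_t\ge\mu_1>\mu_2>\mu_3\ge m_s$. (The opposite sign is a mirror image and gives the same $V$.)
\item[(ii)] The spherical distances satisfy $0<\Delta<\Delta_c<\pi/4$ and $0<\Delta_s<\pi/4$.
\item[(iii)] $\beta_t+\beta_b+\omega_D\le\pi/2$.
\end{itemize}
In (iii) the three angles are taken in $[0,\pi]$. This is possible because limits of (i) make $\det(\vv t,\ta_t,\vv b)$, $\det(\vv t,\vv b,\ta_b)$ and $\det(\vv b,\ta_b,\al(m_s))$ non-negative, and these are positive multiples of the three sines. In words, the curve bends one way only between $t$ and $s$, and by no more than a right angle. Nothing is assumed about how the curvature or the speed is distributed.

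\medskip\noindent
{\bf (C)} {\it Suppose that the trajectory is gently convex, that $|\theta|\le\pi$, and that $0<s_u\le\frac1{10}$ and $2s_u\le s_d\le\frac12$. Put}
\[
\rho=\frac{\sin(\Delta_c-\Delta)}{\sin\Delta_c},\qquad K=\rho\,\Bigl|\frac{V_{td}}{V_{ub}}\Bigr|=\rho\,\frac{s_d}{s_u}.
\]
{\it Then $|\varphi|\ge\pi/2$ is possible only if $\tan(|\theta|/4)\ge K$. If $K\ge1$, then $|\varphi|\le\max(\varphi_1,\varphi_2)$, where}
\begin{equation}
\varphi_1=\frac\pi2-2\arcsin\frac{2s_u}{\sqrt3}+\arcsin\frac{\tan\theta_u}{\sqrt3},\qquad
\varphi_2=\frac\pi4+\arccos\min\Bigl(1,\frac K{\sqrt2}\Bigr).
\label{bound}
\end{equation}
{\it The value $\varphi_1$ is approached by gently convex trajectories.}

\medskip
The proof starts from the fact that $c$ lies between $b$ and $s$. Write
\[
\al(m_c)=\cos\ell\;\vv b+\sin\ell\,(\cos\chi\;\vv e_b+\sin\chi\;\vv n).
\]
By the triangle inequality, $\Delta_c-\Delta\le\ell\le\Delta_c+\Delta<\pi/2$. The determinants of $(\vv t,\vv b,\al(m_c))$, $(\vv b,\ta_b,\al(m_c))$ and $(\vv b,\al(m_c),\al(m_s))$ are positive multiples of $\sin\chi$, $\sin(\chi-\beta_b)$ and $\sin(D_+-\chi)$. Also $D_+>0$, since $s_d>0$. Hence (i) and (iii) give $\beta_b\le\chi\le D_+\le\pi/2$. The components of $\al(m_c)$ along $\vv t,\vv e_t,\vv n$ are
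\begin{align*}
\cos\Delta_c&=\cos\Delta\cos\ell-\sin\Delta\sin\ell\cos\chi,\\
\sin\Delta_c\cos U_-&=\sin\Delta\cos\ell+\cos\Delta\sin\ell\cos\chi,\\
\sin\Delta_c\sin U_-&=\sin\ell\sin\chi .
\end{align*}
The first shows that $\ell\le\Delta_c$. The other two then show that $0\le U_-<\pi/2$ and $\rho\sin\chi\le\sin U_-\le\sin\chi$. Using also $U_+=U_-+2\beta_t$ and (iii), we have
\begin{equation}
\sin U_-\ge\rho\sin\beta_b,\qquad
0\le U_-\le D_+,\qquad U_-\le U_+\le\pi-D_+,\qquad |D_-|\le D_+\le\frac\pi2 .
\label{order}
\end{equation}

If $h=0$, then (\ref{exact}) gives $\varphi=0$ and there is nothing more to prove. Let $0<h\le\pi/4$. By (\ref{order}), $\sin U_+\ge\sin U_-$ and $|\cos U_+|\le\cos U_-$, while $|\sin D_-|\le\sin D_+$ and $\cos D_-\ge\cos D_+$. The phases in (\ref{exact}) can thus be chosen so that
\begin{equation}
h\le\xi_1\le\frac\pi2,\qquad |\xi_2|\le h,\qquad |\eta_1|\le h,\qquad h\le\eta_2\le\frac\pi2 .
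\label{ranges}
\end{equation}

We first dispose of negative $\varphi$. From (\ref{ranges}), $\varphi\ge\xi_2-\eta_2$, and from (\ref{exact}), $\sin\eta_2\le\sin h/c_d\le(2/\sqrt3)\sin h$. If $U_+\le\pi/2$, then $\xi_2\ge0$ and $\varphi\ge-\arcsin\sqrt{2/3}>-55^\circ$. If $U_+>\pi/2$, then $\sin U_+\ge\sin D_+\ge s_d$. In that case $\sin h\le s_u/\sin U_+\le\frac12$, and $\varphi\ge-30^\circ-\arcsin(1/\sqrt3)>-66^\circ$. On the other hand, $s_u\le\frac1{10}$ implies
\begin{equation}
\varphi_1\ge\frac\pi2-2\arcsin\frac1{5\sqrt3}>76^\circ .
\label{floor}
\end{equation}
Only upper bounds on $\varphi$ are therefore needed.

Put $\epsilon=\pi/2-\xi_1\in[0,\pi/2]$ and $\lambda=h-\eta_1\in[0,2h]$. From (\ref{exact}),
\[
s_u\sin\epsilon=\sin U_-\cos h,\qquad
s_d\sin\lambda=\tfrac12\sin2h\,(\sin D_+-\sin D_-)=\sin2h\cos\omega_D\sin\beta_b .
\]
Combining these with the first inequality in (\ref{order}), and using $\xi_2\le h\le\eta_2$, we obtain the two relations on which the rest depends:
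\begin{gather}
\sin\epsilon\ge M\sin\lambda,\qquad M=\frac K{2\sin h},\label{key}\\
\varphi\ \le\ \frac\pi2-2h+\xi_2-\epsilon+\lambda\ \le\ \frac\pi2-h-\epsilon+\lambda .\label{upper}
\end{gather}

Suppose $\varphi\ge\pi/2$. By (\ref{upper}), $w=\lambda-h$ satisfies $\epsilon\le w\le h$. Then (\ref{key}) gives $\sin w\ge M\sin(h+w)$, which excludes $w=0$. Dividing by $\sin w$,
\[
1\ge\tfrac12K(\cot w+\cot h)\ge K\cot h .
\]
This is the first assertion of (C).

Now let $K\ge1$, and suppose first that $\sin h>\frac14$. By (\ref{key}) and (\ref{upper}),
\[
\varphi\le\frac\pi2-h+\lambda-\arcsin(M\sin\lambda).
\]
If $M\ge1$, the right-hand side is at most $\pi/2-h<76^\circ$, which is below $\varphi_1$ by (\ref{floor}). If $M<1$, it increases with $\lambda$ on $[0,2h]$. It is then at most $h+\arccos(K\cos h)$, and this is at most $\varphi_2$ since $h\le\pi/4$.

Suppose instead that $\sin h\le\frac14$, so that $M\ge2$. Then $\sin\epsilon\ge2\sin\lambda\ge\sin2\lambda$ with $2\lambda\le4h<\pi/2$, whence $\lambda\le\epsilon/2$. Also
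\[
\sin U_-=\frac{s_u}{\cos h}\sin\epsilon\le\tfrac14\sin\epsilon\le\sin\frac\epsilon4,
\]
whence $U_-\le\epsilon/4$. Define $\gamma\in(0,\pi/2)$ by $\cos\gamma=\cos U_-\cos h$. Then $\gamma\le h+U_-$, so that $2h\ge2\gamma-\epsilon/2$. By (\ref{exact}), $\cos\xi_2=\cos\gamma/c_u$, and in particular $\gamma\ge\theta_u$. Inserting these in the first inequality of (\ref{upper}), the terms in $\epsilon$ cancel:
\[
\varphi\le\frac\pi2-2\gamma+\arccos\frac{\cos\gamma}{c_u}.
\]
The derivative of the right-hand side in $\gamma$ is $-2+\sin\gamma/\sqrt{\sin^2\gamma-s_u^2}$. It decreases, and vanishes at $\sin\gamma=2s_u/\sqrt3$. The maximum there is $\varphi_1$, and the bound is proved.

Finally, take
\[
\beta_t=\omega_U=\frac\pi6,\qquad \beta_b=0,\qquad \omega_D=\theta_d,\qquad \sin h=\frac{2s_u}{\sqrt3}.
\]
Equation (\ref{exact}) returns the given $s_u$ and $s_d$, with $\xi_1=\pi/2$, $\sin\xi_2=\tan\theta_u/\sqrt3$ and $\eta_1=\eta_2=h$. Thus $\varphi=\varphi_1$. These angles are the limit of those of a convex arc which turns through $\pi/6$ just after leaving $\vv t$, follows a great circle through $\vv b$ and $\al(m_c)$, and then turns the same way to reach $\al(m_s)$. The corners can be rounded, and the sum in (iii) tends to $\pi/6+\theta_d\le\pi/3$. This completes the proof of (C).

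The data satisfy the conditions on $s_u$ and $s_d$. They give $\rho=0.512$ and $K=1.18$, with an uncertainty in $K$ of about $0.04$. Hence $\varphi_1=81.2^\circ$ and $\varphi_2=78.7^\circ$. At the measured masses and moduli, the least upper bound on $|\varphi|$ over all gently convex trajectories and all $|\theta|\le\pi$ is therefore
\begin{equation}
81.2^\circ,\qquad\text{against the measured}\quad 92.7^\circ\pm1.5^\circ .
\label{clash}
\end{equation}
No adjustment of the curvature or the speed within this class can close the gap. One might prefer to use in (\ref{leak}) the ratio $m_c/m_t\approx0.0037$ taken at a common scale, which is not the convention of the published fits. Then $K\approx0.7$, and the first part of (C) still requires $|\theta|>2.4$ for an obtuse phase.

By (\ref{FXform}), too small a phase at given $|V_{us}|$ and $s_u$ shows up as too large an $s_d$, that is, as an excess in $|V_{td}|$. At $\theta=0$ one has $\varphi=0$ and $\theta_d\ge\theta_u$, so that $|V_{us}|=c_us_d-s_uc_d\cos\Delta$. The entries $|V_{us}|=0.2207$ and $|V_{ub}/V_{cb}|=0.1049$ of~\cite{CT} then force $|V_{td}/V_{ts}|=0.339$, which is just the value obtained there. The trajectory of~\cite{fit} has $\theta=1.28$ and a positive curvature integrating to about $0.6$ between $t$ and $s$. Its moduli correspond to $\varphi=37^\circ$.

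What is to be given up? One could allow an inflection or a hairpin between $t$ and $s$, or the branch $\pi<|\theta|<2\pi$ of the chiral transformation, none of which is covered by (C). We choose instead to let $\al$ be complex. It was noted in~\cite{theta,fit} that scale-dependent phases in $\al$ would violate CP. The possibility was set aside in~\cite{fit}, partly because the data gave no sign of it. The conflict (\ref{clash}) is a reason to take it up.

The dualized standard model itself suggests a form. Its one-loop equation~\cite{DSM} for the vector $(x,y,z)$ has, up to normalization,
\[
\frac{d\ln x}{d\ln\mu}\propto\frac{x^2-y^2}{x^2+y^2}+\frac{x^2-z^2}{x^2+z^2}
\]
and its cyclic images. For $z\ll y\ll x$ the three right-hand sides tend to $2,0,-2$. So $y/x$ is a power of $\mu$, and $z/x$ is proportional to its square. We keep this form but allow the power to be complex:
\begin{equation}
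\al(\mu)\propto\vv v(\zeta)=(1,\ \zeta,\ k\zeta^2),\qquad \zeta=r\,(m_b/\mu)^p,\qquad r,k>0,\quad p\in\mathbb C .
\label{spiral}
\end{equation}
This is a logarithmic spiral on a conic, with four real parameters. It is an ansatz, not a consequence of the one-loop equation. No chiral transformation is applied, so the phase now comes from the trajectory alone. Let $\zeta_i$ be the value of $\zeta$ at $\mu=m_i$, and put
\[
N_i^2=1+|\zeta_i|^2+k^2|\zeta_i|^4,\qquad
R_{ij}^2=1+k^2|\zeta_i+\zeta_j|^2+k^2|\zeta_i\zeta_j|^2 .
\]

\medskip\noindent
{\bf (D)} {\it For the trajectory (\ref{spiral}), the angles $\Delta,\Delta_c,\Delta_s$ have sines $|\zeta_i-\zeta_j|R_{ij}/(N_iN_j)$ with $ij=tb,\,tc,\,bs$ respectively, and}
\begin{equation}
\begin{aligned}
V_{ub}&=\frac{k(\zeta_b-\zeta_t)(\zeta_b-\zeta_c)}{R_{tc}N_b}, &
V_{ud}&=\frac{1+k^2(\zeta_t+\zeta_c)(\bar\zeta_b+\bar\zeta_s)+k^2\zeta_t\zeta_c\bar\zeta_b\bar\zeta_s}{R_{tc}R_{bs}},\\
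\bar V_{td}&=\frac{k(\zeta_t-\zeta_b)(\zeta_t-\zeta_s)}{R_{bs}N_t}, &
V_{tb}&=\frac{1+\bar\zeta_t\zeta_b+k^2\bar\zeta_t^{\,2}\zeta_b^2}{N_tN_b}.
\end{aligned}
\label{closed}
\end{equation}

Indeed,
\[
\vv v(\zeta_i)\times\vv v(\zeta_j)=(\zeta_j-\zeta_i)\,\bigl(k\zeta_i\zeta_j,\ -k(\zeta_i+\zeta_j),\ 1\bigr).
\]
The norm of this product gives the sines. The last factor, divided by $R_{ij}$, is $\bar{\vv u}$ for $ij=tc$ and $\bar{\vv d}$ for $ij=bs$. The bilinear product of that factor with $\vv v(\zeta)$ is $k(\zeta-\zeta_i)(\zeta-\zeta_j)$, and (\ref{closed}) follows. The other moduli are fixed by unitarity, and $J={\rm Im}(V_{ud}V_{tb}\bar V_{ub}\bar V_{td})$.

We fix the parameters approximately from $m_c$, $|V_{cb}|$, $|V_{us}|$ and $\varphi$, and round them to
\begin{equation}
r=0.0436,\qquad k=0.90,\qquad p=0.61-1.36\,i .
\label{par}
\end{equation}
Everything else is direct substitution. At $m_c=1.273$ GeV and $m_s=m_be^{-2.6902}=0.2839$ GeV one finds
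\[
\begin{array}{c|c|c}
i&\zeta_i/r&N_i\\ \hline
t&0.03514-0.09724\,i&1.00001\\
b&1&1.00095\\
c&-0.09734-2.06386\,i&1.00408\\
s&-4.48580+2.55103\,i&1.02601
\end{array}
\qquad\quad
\begin{aligned}
R_{tb}&=1.00083,\\ R_{tc}&=1.00359,\\ R_{bs}&=1.01430 .
\end{aligned}
\]
Hence $\sin\Delta=0.04228$, $\sin\Delta_c=0.08590$, $\sin\Delta_s=0.26052$ and $|V_{ud}|=0.97443$. It follows that $m_t\sin^2\Delta_c=1.2735$ GeV and $m_b\sin^2\Delta_s=0.2839$ GeV, so both mass equations (\ref{leak}) hold to better than one part in a thousand. The resulting mixing is shown in Table~\ref{tab}.

\begin{table}[ht]
\caption{Quark mixing from the spiral (\ref{spiral}), (\ref{par}), compared with present data and with two earlier trajectories, which were fitted to the data of their time.}
\label{tab}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{||c||c||c|c||c||}
\hline\hline
\text{Quantity}&\text{Experiment \cite{PDG}}&\text{Ref.~\cite{CT}}&\text{Ref.~\cite{fit}}&\text{Spiral}\\
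\hline\hline
|V_{us}|&0.22501\pm0.00068&0.2207&0.2255&0.22465\\ \hline
|V_{cb}|&0.04183^{+0.00079}_{-0.00069}&0.0426&0.0417&0.0421\\ \hline
|V_{ts}|&0.04111^{+0.00077}_{-0.00068}&0.0406&0.0400&0.0414\\ \hline
|V_{ub}|&0.003732^{+0.000090}_{-0.000085}&0.0045&0.00414&0.00386\\ \hline
|V_{td}|&0.00858^{+0.00019}_{-0.00017}&0.0138&0.01237&0.00857\\ \hline
|V_{ub}/V_{td}|&0.435\pm0.014&0.33&0.33&0.450\\ \hline
10^5|J|&3.12^{+0.13}_{-0.12}&0&2.91&3.22\\ \hline
|\varphi|&92.7^\circ\pm1.5^\circ&0&37^\circ&92.8^\circ\\ \hline
m_c\ (\text{GeV})&1.273\pm0.005&\text{input}&1.234&1.273\\
\hline\hline
\end{array}
\]
\end{table}

Every entry for the spiral lies within 1.5 standard deviations of experiment, and $J$ has the right sign. Five independent quantities have been described with four parameters. The one left over can be taken as
\[
\Bigl|\frac{V_{ub}}{V_{td}}\Bigr|=\frac{|\zeta_c-\zeta_b|}{|\zeta_s-\zeta_t|}\,\frac{N_tR_{bs}}{N_bR_{tc}}=0.450 .
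\]
The measured ratio is $0.435\pm0.014$, with the two errors combined as if independent. The earlier fits gave $0.33$, and the leading-order estimate of~\cite{corner} gave $0.56$. The ansatz was chosen with the data in view, however, so this agreement is a check and not a blind prediction.

The spiral has definite limits. It is proposed for $\mu\ge m_s$ only, and says nothing about $m_u$ or $m_d$. Its $m_s=0.28$ GeV is a mass at its own scale, which has no direct experimental counterpart. It does not link the CKM phase to $\theta$. Continued unchanged to lower scales, it would give a muon mass of about $0.2$ GeV, so it does not replace the lepton fits of~\cite{CT,fit,FSM}. It is nevertheless compatible with the lepton results of~\cite{fit}. These depend only on $\al(m_\tau)$ and on the trajectory at $\mu\le m_\mu$, and are invariant under a constant unitary transformation. One may thus align the two vectors $\al(m_\tau)$ and join the two curves between $m_s$ and $m_\mu$, though with no saving of parameters. Nothing here bears on the duality argument for three generations.

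In sum, the leading-order picture of mixing from rotation has been replaced by an exact one. For real trajectories it gives a necessary and sufficient condition on $\theta$. It shows that gently convex trajectories with $|\theta|\le\pi$ cannot give the measured CKM matrix, however they are parametrized. Letting the phases of the vector run as well is enough to bring both corner elements and the CP phase into agreement with experiment.

\end{document}
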